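\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notationassumptions}[theorem]{\bf Notation and Assumptions}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\calS}{{\mathcal S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{On a short way to define polynomials over function fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Shlapentokh's theorems on defining polynomial rings. Let $k$ be an algebraic extension of $\F_p$ which is not algebraically closed.\\
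1. In every finite extension of $k(t)$, the ring $k[t]$ has a $\forall\exists\ldots\exists$-definition with a single universally quantified variable.\\
2. If $k$ is the algebraic closure of $\F_p$ in a field $H$, then $k[t]$ is first-order definable in every finite extension of $H(t)$.\\
3. The same lemmas give her uniform definitions with two universal quantifiers, using fewer parameters.\\
The deepest results we quote are the Riemann--Hurwitz formula, Weil's bound for curves, and the local--global principle for central simple algebras.
\end{abstract}

\maketitle

\section{Introduction}
This note is prompted by the paper \cite{Sh} of A. Shlapentokh, which continues a line of work going back to J. Robinson's definition of $\Z$ in $\Q$ (see \cite{Ro}) and R. Rumely's definition of polynomial rings in global function fields (see \cite{Ru}). Because of the link with Hilbert's Tenth Problem, one wants such definitions to have few universal quantifiers. For $\Z$ in $\Q$, B. Poonen needed two (see \cite{Po}) and J. Koenigsmann one (see \cite{Ko}). Shlapentokh proved the function field counterpart of Koenigsmann's result, allowing infinite constant fields.

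More is now known for particular fields. Rings of $\calS$-integers of global function fields have universal definitions (see \cite{EM}, \cite{Da1}). H. Pasten and X. Vidaux show in \cite{PV} that $k[t]$ is Diophantine in the finite separable extensions of $k(t)$ with constant field $k$, when $k$ is finite of order $3$ modulo $4$. A. Fehm, relying on a companion paper, shows in \cite{Fe} that $k[t]$ is Diophantine in $k(t)$ for every $k$ algebraic over $\F_p$. Both arguments use the finiteness of certain Tate--Shafarevich groups. None of these results covers all the fields treated in \cite{Sh}, and we know of no other proof in that generality.

Our purpose is to give a short one. The main theorem is the following.

\begin{theorem*}
Let $k$ be algebraic over $\F_p$ and not algebraically closed, let $t$ be transcendental over $k$, and let $K$ be a finite extension of $k(t)$. Then there is a polynomial $P$ over $K$ such that for all $x\in K$,
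\[
x\in k[t]\iff \forall z\,\exists y_1\ldots\exists y_N:\ P(x,z,y_1,\ldots,y_N)=0 .
\]
(See Theorem \ref{thm:main}.)
\end{theorem*}

The other main results of \cite{Sh} come from the same lemmas.

\begin{theorem*}
Let $H$ be a field of characteristic $p$ in which the algebraic closure $k$ of $\F_p$ is not algebraically closed. Then $k[t]$ is first-order definable, with parameters, in every finite extension of $H(t)$. (See Theorem \ref{thm:general}.)
\end{theorem*}

\begin{theorem*}
Fix a prime $q$. Consider the function fields of characteristic $p\ne q$ whose constant field $k$ is algebraic over $\F_p$, has an extension of degree $q$, and contains a primitive $q$-th root of unity. Across these fields, the rings of $\calS$-integers have a uniform $\forall\forall\exists\ldots\exists$-definition with one parameter, and the rings $k[t]$ have a uniform $\exists\ldots\exists\forall\forall\exists\ldots\exists$-definition with two parameters. (See Theorems \ref{thm:S} and \ref{thm:uniform}.)
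\end{theorem*}

In \cite{Sh} the last two definitions take $|\calS|+1$ and four parameters, respectively.

\section{A Comparison with the Original Proof and an Outline}
\subsection{What is kept and what is removed}
We keep the basic idea of \cite{Sh}. If $Q$ is a power of $p$, then every $x\in\F_Q[t]$ satisfies
\begin{equation}\label{eq:cong}
x^Q\equiv x \pmod{t^Q-t},
\end{equation}
and this congruence can be used to recognize polynomials. We carry the idea out differently in four places.
\begin{enumerate}
\item In \cite{Sh}, orders are controlled by norm equations over towers of auxiliary extensions, with separate constructions in degree $q\neq p$ and in degree $p$. Here they are controlled by one trinomial, in every degree (Lemma \ref{le:W}).
\item In \cite{Sh}, the passage from \eqref{eq:cong} to $x\in k(t)$ uses a Galois closure, the effective Chebotarev theorem and the Weak Vertical Method, with further arguments for infinite and for transcendental constant fields. Here it is one count of points on a plane curve (Lemma \ref{le:count}).
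\item The Diophantine definition of $p$-th powers, quoted in \cite{Sh} from \cite{ES}, is replaced by Lemmas \ref{le:frob} and \ref{le:sync}, which we prove. They also replace the Pell equations in the uniform case.
\item We never need to make one universal variable serve several purposes. We use as many as are convenient and merge them at the end.
\end{enumerate}

\subsection{The tools and where they come from}
Central simple algebras were used to define integrality by K. Eisentr\"ager \cite{Ei}, Poonen \cite{Po} and P. Dittmann \cite{Di}, and their method was adapted to general constant fields by N. Daans \cite{Da2}. Quantifying over all algebras is Poonen's idea. Poonen and Dittmann describe a semilocal ring exactly, by sums or differences of reduced traces. We only need a set lying between that ring and its radical, which is easier to produce.

Defining $p$-th powers over function fields goes back to T. Pheidas \cite{Ph}. Lemma \ref{le:frob} is a variant of an argument of Pasten \cite{Pa}, extended to $p=2$ in \cite{Da2}; the count in it is that of Nevanlinna's five-value theorem. Using $\ell$-th powers and $\ell$-th roots of unity in place of squares shortens the argument and covers every $p$. The formula in Lemma \ref{le:sync} appears in the proof of \cite[Theorem 4.3]{Da2}, and the first quotient in \eqref{eq:psi} also appears in \cite{PV}. Merging universal quantifiers by means of a $p$-basis is a known device; see S. Anscombe and A. Fehm \cite[Section 4]{AF}.

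\section{Some Facts about Central Simple Algebras}
\begin{notationassumptions}
We fix the following conventions.
\begin{itemize}
\item $H$ is a field of characteristic $p>0$ with algebraic closure $\bar H$, and $k=H\cap\bar\F_p$.
\item $t$ is transcendental over $H$, and $M$ is a finite extension of $H(t)$. We put $\bar M=\bar HM$ and let $g$ be its genus. Elements of $\bar H$ are called constants.
\item A prime $\pp$ is a normalized discrete valuation $\ord_\pp$ trivial on the constants. The completion of $M$ at $\pp$ is $M_\pp$.
\item For non-constant $x\in\bar M$, the height $h(x)$ is the degree of its pole divisor in $\bar M$.
\item A global field is a function field in one variable over a finite field.
\item A relation is Diophantine if it has an existential definition with parameters.
\end{itemize}
\end{notationassumptions}

Every finite extension $k_1/k$ is cyclic and satisfies $[k_1H:H]=[k_1:k]$. If $k$ has an extension of prime degree $q$, then so does $k_1$, because the absolute Galois group of $k$ is a closed subgroup of $\hat\Z$.

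A central simple algebra of degree $m$ (that is, of dimension $m^2$) is \emph{split} if it is a matrix algebra. It \emph{ramifies} at a prime if it is not split over the completion. We use two classical facts (see \cite[\S\S28--32]{Re}).
\begin{enumerate}
\item[(F1)] (Albert--Brauer--Hasse--Noether.) A central simple algebra $D$ of degree $m$ over a global field $F$ ramifies at finitely many primes, and is split if there are none. An extension $L/F$ of degree $m$ embeds in $D$ if $L\otimes_FF_\pp$ is a field for every ramified $\pp$.
\item[(F2)] Let $E/F$ be a cyclic extension with a chosen generator of its Galois group, and let $b\in F^*$. The cyclic algebra $(E/F,b)$ splits over a field $F'\supseteq F$ if and only if $b$ is a norm from $EF'$ to $F'$.
\end{enumerate}
Suppose in (F2) that $F'$ is a completion at a prime $\pp$ and that $EF'/F'$ is unramified. If the residue field is finite and $\ord_\pp b=0$, the algebra splits over $F'$. If $EF'\neq F'$ and $\ord_\pp b=1$, it does not, since norms have order divisible by $[EF':F']$.

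Let $D$ be a central simple algebra of degree $m\geq2$ over a field $F$. Let $W_0(D)$ be the set of $w\in F$ such that
\[
f_w(Z)=Z^m+wZ+w
\]
is the reduced characteristic polynomial of some $\delta\in D$, and put
\[
W(D)=\{w-w' : w,w'\in W_0(D)\}.
\]
The condition on $\delta$ says that left multiplication by $\delta$ has characteristic polynomial $f_w^m$. So membership in $W(D)$ is Diophantine, uniformly in the structure constants of $D$, by equations over $\Z$ depending only on $m$. Extending the base field can only enlarge $W(D)$.

\begin{lemma}\label{le:W}
Let $a_1,\ldots,a_s\in F^*$ and $V=a_1W(D)+\dots+a_sW(D)$.
\begin{enumerate}
\item If $D$ ramifies at $\pp$, then $\ord_\pp z\geq\min_i\ord_\pp a_i$ for all $z\in V$.
\item If $F$ is global, $z\in F$, and $\ord_\pp z>\min_i\ord_\pp a_i$ for every $\pp$ at which $D$ ramifies, then $z\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It is enough to show that every $w\in W_0(D)$ is integral at $\pp$. Suppose $\ord_\pp w<0$. Then $w^{-1}f_w$ reduces to $Z+1$, so by Hensel's lemma $f_w=(Z-\lambda)f_1$ over $F_\pp$ with $f_1(\lambda)\neq0$. If $\delta$ has reduced characteristic polynomial $f_w$, then $f_1(\delta)$ becomes a matrix of rank one over the algebraic closure. It therefore generates a left ideal of dimension $m$ in $D\otimes F_\pp$. So this algebra is split, a contradiction.

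(2) Let $\Sigma$ be the set of ramified primes. If $\Sigma$ is empty, then $D$ is split and companion matrices give $W_0(D)=F$. Assume $\Sigma\neq\emptyset$.

Suppose the order of $w$ at every $\pp\in\Sigma$ is positive and prime to $m$. The Newton polygon shows that $f_w$ is irreducible over each of these $F_\pp$. By (F1) the field $F[Z]/(f_w)$ embeds in $D$, and so $w\in W_0(D)$.

Next let $y$ vanish at all $\pp\in\Sigma$. By weak approximation choose $w$ of order $m+1$ at those $\pp\in\Sigma$ where $\ord_\pp y=1$, and of order $1$ at the others. Then $y+w$ has order $1$ on $\Sigma$, so $y=(y+w)-w\in W(D)$. Finally, weak approximation lets us write $z=\sum a_iy_i$ with every $y_i$ vanishing on $\Sigma$.
\end{proof}

\section{Revisiting $p$-th Power Equations}
\subsection{Defining $p$-th powers}
Fix an integer $\ell>9$ prime to $p$, and let $\mu_\ell\subset\bar H$ be the group of $\ell$-th roots of unity. For $y,Y\in M$ write $y\sim Y$ if
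\[
\text{for every }\zeta\in\mu_\ell\text{ there is }a\in M(\zeta)^*\text{ with }Y-\zeta=(y-\zeta)a^\ell .
\]
Equivalently, $Y-Z=(y-Z)a^\ell$ for some unit $a$ of $M[Z]/(Z^\ell-1)$. So $\sim$ is a symmetric Diophantine relation, given by equations over $\Z$ depending only on $\ell$. If $Q\geq 1$ is a power of $p$ with $Q\equiv1\bmod\ell$, then $y\sim y^Q$, because $y^Q-\zeta=(y-\zeta)^Q$.

A non-constant $y$ can be written as $y_0^{p^i}$, where $y_0\in\bar M$ is not a $p$-th power, so that $\bar M/\bar H(y_0)$ is separable. Call $y$ \emph{tall} if $(\ell-9)h(y_0)\geq6g$. This is automatic if $\ell\geq 6g+10$, or if $y$ has at least $6g$ distinct zeros in $\bar M$.

\begin{lemma}\label{le:frob}
If $y$ is tall and $y\sim Y$, then $Y=y^Q$ for some $Q\in p^{\Z}$ with $Q\equiv1\bmod\ell$.
\end{lemma}
\begin{proof}
We work in $\bar M$. If $Y$ is non-constant, write $Y=Y_0^{p^j}$ in the same way; by symmetry we may then assume $h(Y_0)\leq h(y_0)$. Put $h=h(y_0)$ and $\rho=2h+2g$.

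By the Riemann--Hurwitz formula, the ramification indices of $y_0$ satisfy $\sum(e_\pp-1)<\rho$, so those greater than $1$ add up to less than $2\rho$. Hence there are more than $\ell h-2\rho>0$ primes $\pp$ at which $y_0$ is unramified and takes a value in $\mu_\ell$. At such a prime, with $\zeta=y(\pp)$, we have
\[
\ord_\pp(Y-\zeta)\equiv\ord_\pp(y-\zeta)=p^i\not\equiv0\pmod\ell .
\]
In particular $Y$ is non-constant.

Discard the poles of $Y_0$, at most $h$ in number, and its ramified primes, fewer than $\rho$. More than $(\ell-7)h-6g\geq2h$ primes remain. At each of them $Y-\zeta$ has a zero of order $p^j$. Thus $p^j\equiv p^i\bmod\ell$, and
\[
Y_0(\pp)^{p^j}=\zeta=y_0(\pp)^{p^i}=y_0(\pp)^{p^j}.
\]
So $Y_0-y_0$ has more than $2h$ zeros, while its pole divisor has degree at most $2h$. Therefore $Y_0=y_0$, and we take $Q=p^{j-i}$.
\end{proof}

To raise two elements to the same power, let $\SP(\tau,x;T,X)$ be the formula
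\[
\tau\sim T\ \land\ x\sim X\ \land\ \tau x\sim TX\ \land\ \tau(x+1)\sim T(X+1).
\]
It holds whenever $(T,X)=(\tau^Q,x^Q)$ for a power $Q\geq1$ of $p$ with $Q\equiv1\bmod\ell$.

\begin{lemma}\label{le:sync}
Let $\tau$ and $x$ be tall, and let each of $\tau x$, $\tau(x+1)$ be tall or constant. If $\SP(\tau,x;T,X)$ holds, then $(T,X)=(\tau^Q,x^Q)$ for some $Q\in p^\Z$ with $Q\equiv1\bmod\ell$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:frob}, $T=\tau^Q$ and $X=x^{Q'}$, so also $X+1=(x+1)^{Q'}$. The divisors of $x$ and $x+1$ are linearly independent. So for some $y\in\{x,x+1\}$ the divisors of $\tau$ and $y$ are linearly independent. Then $\tau y$ is non-constant, and Lemma \ref{le:frob} gives $\tau^Qy^{Q'}=(\tau y)^{Q''}$. Comparing divisors, we get $Q=Q''=Q'$.
\end{proof}

\subsection{Recognizing rational functions by counting points}
We use Weil's bound: a smooth projective geometrically irreducible curve of genus at most $g$ over $\F_Q$ has at most $Q+1+2g\sqrt Q$ rational points (see \cite[Theorem 5.2.3]{St}).

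\begin{lemma}\label{le:count}
Suppose $t$ is not a $p$-th power in $\bar M$. There is a constant $C\geq2$, depending only on $\bar M$ and $t$, with the following property. Let $x\in\bar M$ be non-constant, and let $Q\geq Ch(x)$ be a power of $p$. If $x^Q-x$ vanishes at every simple zero of $t^{Q-1}-1$ in $\bar M$, then $x\in\F_Q(t)$.
\end{lemma}
\begin{proof}
Let $G\in\bar H[U,V]$ be the irreducible polynomial with $G(t,x)=0$, scaled so that some coefficient is $1$. It is separable in $V$, of degree $\nu\leq h(t)$ in $V$, and of degree at most $h(x)$ in $U$.

Remove from $\F_Q^*$ the branch points of $t$, and the zeros of the leading coefficient and of the discriminant of $G$ with respect to $V$. The remaining set $A$ has at least $Q-C_1h(x)$ elements, where $C_1$ depends only on $\bar M$ and $t$. For $a\in A$ the polynomial $G(a,V)$ has $\nu$ distinct roots $\beta$. Each $(a,\beta)$ is a smooth point of the curve $G=0$, and is the value of $(t,x)$ at some prime of $\bar M$. That prime is a simple zero of $t^{Q-1}-1$, so $\beta\in\F_Q$.

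Let $G^{(Q)}$ be obtained by raising the coefficients of $G$ to the power $Q$. At the points just found, $G^{(Q)}(a,\beta)=G(a,\beta)^Q=0$. So the resultant of $G$ and $G^{(Q)}$ with respect to $V$ vanishes on $A$. Its degree is at most $2h(t)h(x)$, so it is zero if $C$ is large. Then $G$ divides $G^{(Q)}$, whence $G=G^{(Q)}$ and $G\in\F_Q[U,V]$.

The curve $G=0$ has geometric genus at most $g$, since $\bar H(t,x)\subseteq\bar M$. Weil's bound now gives
\[
\nu\,(1-C_1/C)\,Q\leq\nu|A|\leq Q+1+2g\sqrt Q .
\]
As $Q\geq C$, this forces $\nu=1$ if $C$ is large.
\end{proof}

\section{Defining Polynomial Rings Using One Universal Quantifier}
From now on $k$ is not algebraically closed. Fix a prime $q$, possibly equal to $p$, such that $k$ has an extension of degree $q$.

\subsection{A reduction}\label{sec:reduction}
Write $t=w^{p^e}$, where $w\in\bar M$ is not a $p$-th power. Let $M'$ be obtained from $M$ by adjoining $w$ and the $q$-th roots of unity. It is enough to define $k[w]$ in $M'$. Indeed, $k$ is perfect, so $x\in k[t]$ if and only if $x=y^{p^e}$ for some $y\in k[w]$; and variables ranging over $M'$ can be replaced by their coordinates in a basis over $M$. Since $y$ is unique, $\exists y$ may be moved behind the universal quantifiers. So the reduction also preserves the form $\forall\ldots\forall\exists\ldots\exists$. We may therefore work in the following setting.

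\begin{notationassumptions}\label{not:main}
In this section and the next we assume the following.
\begin{itemize}
\item $t$ is not a $p$-th power in $\bar M$, and $M$ contains the $q$-th roots of unity. Put $n=[M:H(t)]$.
\item $\F_r$ is a finite field so large that $r>6g+10$, that $M\cap\bar\F_p\subseteq k\F_r$, and that $q$ divides $d=[k\F_r:k]$. (The field $M\cap\bar\F_p$ has degree at most $n$ over $k$.)
\item $\F_{r_0}=k\cap\F_r$, so that $r=r_0^d$.
\item $\ell=r-1$.
\end{itemize}
\end{notationassumptions}
Every non-constant element is now tall. Since $t$ is not a $p$-th power, Lemma \ref{le:frob} shows that $t\sim T$ if and only if $T=t^{r^s}$ for some $s\geq0$.

\subsection{Removing poles}
\begin{proposition}\label{prop:int}
Let $H=k$ and $x\in M$. Every pole of $x$ is a pole of $t$ if and only if for every central simple algebra $D$ of degree $q$ over $M$,
\begin{equation}\label{eq:int}
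\exists T:\quad t\sim T\ \land\ T\neq t\ \land\ x^{n+1}\in T\,W(D)+(T-t)^{-1}W(D).
\end{equation}
\end{proposition}
\begin{proof}
Suppose every pole of $x$ is a pole of $t$, and let $D$ be given. Regard $D$ as an algebra over a global subfield of $M$ containing $t$, $x$ and the structure constants. There it ramifies at finitely many primes. Let $T=t^{r^s}$, with $s$ large and divisible by the degrees over $\F_p$ of their residue fields. At a ramified prime which is a pole of $t$, we have $\ord_\pp x^{n+1}>\ord_\pp T$. At any other ramified prime, $\ord_\pp x^{n+1}\geq0>\ord_\pp(T-t)^{-1}$. So \eqref{eq:int} holds by Lemma \ref{le:W}(2).

Now suppose $\ord_\pp x<0\leq\ord_\pp t$ for a prime $\pp$ of $M$. The residue field of $\pp$ has a cyclic extension of degree $q$, given by a polynomial $Z^q-c$ if $q\neq p$ and $Z^p-Z-c$ if $q=p$. Lifting $c$ to $M$, we obtain a cyclic extension $E/M$ of degree $q$ in which $\pp$ is inert. If $\ord_\pp b=1$, then $D=(E/M,b)$ ramifies at $\pp$ by (F2). In \eqref{eq:int} the element $T-t$ is a squarefree polynomial in $t$, so $\ord_\pp(T-t)\leq n$. Also $\ord_\pp T\geq0$. Lemma \ref{le:W}(1) would then give $\ord_\pp x^{n+1}\geq-n$, which is false.
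\end{proof}

\subsection{Descending to $k(t)$}
\begin{proposition}\label{prop:descent}
There are a non-constant $\pi\in\F_p[t]$ and a Diophantine relation $\Psi(x,u)$ on $M$ with the following properties.
\begin{enumerate}
\item If $x\in k[t]$ and $u\in M$ is algebraic over $\F_p(t)$, then $\Psi(x,u)$ holds.
\item If $\Psi(x,\pi^{-N})$ holds for infinitely many $N>0$, then $x\in k(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The exponents.} Call $Q$ \emph{admissible} if $Q=r_0r^s=r_0^{1+ds}$ with $s\geq0$. Since $k\cap\F_r=\F_{r_0}$, every finite extension of $\F_{r_0}$ inside $k$ has degree prime to $d$. So every finite subset of $k$ lies in $\F_Q$ for infinitely many admissible $Q$. Also, if $Q$ is admissible, then $[k\F_Q:k]$ is prime to $d$, and hence
\begin{equation}\label{eq:const}
\F_Q\cap M\subseteq\F_Q\cap k\F_r\subseteq k .
\end{equation}

\emph{The algebras.} Fix a power $m>n$ of $q$, and put $E=\F_{r_0^m}$. As $q$ divides $d$, we have $E\cap k=\F_{r_0}$, so $[EH:H]=m$. For $T=t^Q$ with $Q$ admissible, let
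\[
D_T=\bigl(E(t)/\F_{r_0}(t),\ 1-t/T\bigr).
\]
Its structure constants are fixed polynomials in $t/T$. We claim:
\begin{enumerate}
\item[(a)] over a global field containing $\F_{r_0}(t)$, it ramifies only at zeros of $T-t$;
\item[(b)] over $M$, it ramifies at every simple zero $\pp$ of $t^{Q-1}-1$.
\end{enumerate}
Claim (a) follows from (F2), since $1-t/T$ is a unit at all other primes. In (b), let $\kappa$ be the residue field of $\pp$ and $a\in\F_Q^*$ the residue of $t$. Then $[H(a):H]$ is prime to $q$ and $[\kappa:H(a)]\leq n<m$. So $m$ does not divide $[\kappa:H]$, and $E\not\subseteq\kappa$. Thus $EM_\pp/M_\pp$ is a proper unramified extension. Since $\ord_\pp(1-t/T)=1$, claim (b) also follows from (F2).

A simple zero in $\bar M$ of an element of $M$ restricts to a simple zero in $M$. As $t$ has finitely many branch points, we can fix an admissible $Q_0$ such that $t^{Q_0-1}-1$ has a simple zero in $M$. Put $T_0=t^{Q_0}$ and $\pi=T_0-t$.

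\emph{The formula.} Let $\Psi_0(x,u)$ say that there are $T_1,X_1$ with $\SP(t,x;T_1,X_1)$ such that $T=T_1^{r_0}$ and $X=X_1^{r_0}$ satisfy
\begin{equation}\label{eq:psi}
\frac{(X-x)^2}{T-t}\in W(D_T\otimes M)\qquad\text{and}\qquad u\,(T^{Q_0}-T)\in W(D_{T_0}\otimes M).
\end{equation}
Here $T=t^Q$ with $Q$ admissible, and $T^{Q_0}-T=\pi^Q$. Let $\Psi(x,u)$ be $\Psi_0(x,u)\land\Psi_0(x+t,u)$.

To prove (1), it is enough to verify $\Psi_0(x,u)$ for all $x\in k[t]$. Work in the global subfield $\F_{r_0}(t,x,u)$ of $M$. Take an admissible $Q$ with $x\in\F_Q[t]$, so large that $u\pi^Q$ vanishes at every zero of $\pi$. Take $T=t^Q$ and $X=x^Q$. By \eqref{eq:cong}, the first expression in \eqref{eq:psi} is a polynomial divisible by $T-t$. So both conditions hold by (a) and Lemma \ref{le:W}(2).

To prove (2), replace $x$ by $x+t$ if $x$ is constant. Then $x$ is non-constant and $\Psi_0(x,\pi^{-N})$ holds for some $N\geq Ch(x)$, with $C$ as in Lemma \ref{le:count}. By Lemma \ref{le:sync}, $(T,X)=(t^Q,x^Q)$ with $Q$ admissible. Apply (b) and Lemma \ref{le:W}(1) to \eqref{eq:psi}. The second condition gives $Q\geq N$. The first shows that $x^Q-x$ vanishes at every simple zero of $t^{Q-1}-1$ in $M$, and hence in $\bar M$. By Lemma \ref{le:count}, $x\in\F_Q(t)$. Write $x$ in lowest terms with monic denominator. The coefficients are fixed by $\Gal(\F_QM/M)$, so they lie in $k$ by \eqref{eq:const}.
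\end{proof}

\subsection{Merging the quantifiers}
\begin{theorem}\label{thm:main}
Let $k$ be algebraic over $\F_p$ and not algebraically closed, and let $K$ be any finite extension of $k(t)$. Then $k[t]$ has a definition over $K$ of the form $\forall z\,\exists y_1\ldots\exists y_N\,(P=0)$, with $P$ a polynomial over $K$.
\end{theorem}
\begin{proof}
First let $H=k$ and let $M$ be as in Notation and Assumptions \ref{not:main}. By Propositions \ref{prop:int} and \ref{prop:descent},
\[
x\in k[t]\iff\text{\eqref{eq:int} holds for all $D$, and $\Psi(x,u)$ holds for all $u$.}
\]
We quantify over $D$ through its structure constants. They define a central simple algebra exactly when they define a matrix algebra over the algebraic closure. By quantifier elimination for algebraically closed fields, this condition is quantifier-free. So the right side has the form $\forall\ldots\forall\exists\ldots\exists$. By Section \ref{sec:reduction}, for the given $K$ and $t$ we obtain a definition $\forall z_0\ldots\forall z_{s-1}\,\varphi$ with $\varphi$ existential. Adding dummy variables, we may assume that $s$ is a power of $p$.

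Choose $\theta\in K\setminus K^p$. Since $k$ is perfect, $1,\theta,\ldots,\theta^{s-1}$ is a basis of $K$ over its subfield of $s$-th powers. So every $z\in K$ equals $\sum_{i<s}\theta^iz_i^s$ for exactly one tuple $(z_i)$, and the definition is equivalent to
\[
\forall z\,\exists z_0\ldots\exists z_{s-1}:\ z=\sum_{i<s}\theta^iz_i^s\ \land\ \varphi .
\]
Finally, replace $f\neq0$ by $\exists y\,(fy=1)$, replace $f_1=0\lor f_2=0$ by $f_1f_2=0$, and replace $f_1=0\land f_2=0$ by $f_1^p+\theta f_2^p=0$. This leaves a single equation.
\end{proof}

\section{Arbitrary Constant Fields}
\begin{theorem}\label{thm:general}
Let $H$ be a field of characteristic $p$ such that $k=H\cap\bar\F_p$ is not algebraically closed, and let $M$ be any finite extension of $H(t)$. Then $k[t]$ is first-order definable over $M$ with parameters. So is $\F_\rho[t]$ for every finite subfield $\F_\rho$ of $k$.
\end{theorem}
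\begin{proof}
For the first claim we may assume Notation and Assumptions \ref{not:main}. By Lemma \ref{le:frob} and Proposition \ref{prop:descent}, the formula
\[
\forall u\,\bigl(\pi^{-1}\sim u\rightarrow\Psi(x,u)\bigr)
\]
defines a set lying between $k[t]$ and $k(t)$. Taking quotients of its elements defines $k(t)$. Now apply Theorem \ref{thm:main} to $K=k(t)$, restricting all quantifiers to this subfield.

For the second claim we work in $k(t)$ and take $\ell=\rho^4-1$. For non-constant $y\in k[t]$, Lemma \ref{le:sync} defines the pairs $(t^Q,y^Q)$ with $Q$ a power of $\rho^4$. Raising them to the powers $1,\rho,\rho^2,\rho^3$ gives the pairs with $Q$ any power of $\rho$. For $Q>\deg y$, the polynomial $t^Q-t$ divides $y^Q-y$ exactly when $y\in\F_Q[t]$. So this divisibility holds for all powers $Q$ of $\rho$ exactly when $y\in\F_\rho[t]$. Applying this test to $y=tx$ decides whether a non-zero $x\in k[t]$ lies in $\F_\rho[t]$.
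\end{proof}

\section{Definitions Uniform in $p$ and $K$}
Nothing above depends on this section. We fix a prime $q$ and drop Notation and Assumptions \ref{not:main}. Let $K$ be a function field of characteristic $p\neq q$. Assume that its constant field $k$ is algebraic over $\F_p$, has an extension of degree $q$, and contains a primitive $q$-th root of unity. A formula is \emph{uniform} if it depends only on $q$ and its quantifier-free part is built from polynomial equations over $\Z$ by $\land$ and $\lor$.

\begin{theorem}\label{thm:S}
There is a uniform $\forall\forall\exists\ldots\exists$-formula $\Int(x,u)$ which holds in $K$ exactly when every pole of $x$ is a pole of $u$. In particular, it defines every ring of $\calS$-integers of $K$ with one parameter.
\end{theorem}
\begin{proof}
For $b,c\in K^*$ and a root $\xi$ of $1+Z+\dots+Z^{q-1}$, let $D$ be the algebra generated by $\alpha,\beta$ with $\alpha^q=c$, $\beta^q=b$ and $\beta\alpha=\xi\alpha\beta$. It is split if $c$ is a $q$-th power, and is the cyclic algebra $(K(\sqrt[q]{c})/K,b)$ otherwise. Write $W=W(D)$. Let $\Int(x,u)$ say that for all $b,c$, either $bc=0$, or there are $\xi$ as above and $y,e_1,e_2$ such that
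\[
e_1=by^q,\qquad e_1,e_2\in W,\qquad (1-e_1e_2u^{q+1})\,x^2\in bW+b^{-1}W+cW+c^{-1}W .
\]

Suppose $\ord_\pp x<0\leq\ord_\pp u$. Take $b$ of order $1$ at $\pp$, and a unit $c$ whose residue is not a $q$-th power. Then $D$ ramifies at $\pp$ for every $\xi$, and we apply Lemma \ref{le:W}(1). The elements $e_1,e_2$ would be integral at $\pp$, and $e_1=by^q$ cannot be a unit. So $(1-e_1e_2u^{q+1})x^2$ would have order at most $-2$, while every element of the sum has order at least $-1$. Hence $\Int(x,u)$ fails.

Conversely, suppose every pole of $x$ is a pole of $u$, and let $bc\neq0$. Work in a global subfield containing $b,c,\xi,x,u$, and let $\Sigma$ be the set of its primes at which $D$ ramifies. By (F2), each of them is a pole of one of $b^{\pm1},c^{\pm1}$. Choose $y$ with $1\leq\ord_\pp e_1\leq q$ for all $\pp\in\Sigma$. At the poles of $u$ in $\Sigma$ the element $(e_1u^{q+1})^{-1}$ vanishes. So we can choose $e_2$ vanishing on $\Sigma$, and so close to that element at those poles that $(1-e_1e_2u^{q+1})x^2$ is integral there. At the other primes of $\Sigma$ this product is integral because $x$ and $u$ are. All the conditions now hold by Lemma \ref{le:W}(2).

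For the last statement, take $u$ whose set of poles is $\calS$. It exists by the Riemann--Roch theorem.
\end{proof}

\begin{theorem}\label{thm:uniform}
There is a uniform $\exists\ldots\exists\forall\forall\exists\ldots\exists$-formula which, for every non-constant $t\in K$, defines $k[t]$ using $t$ and one more parameter.
\end{theorem}
\begin{proof}
Take $\ell=q^4$. Write $t=w^{p^e}$ with $w\in K\setminus K^p$. As $k$ is perfect, $w$ is not a $p$-th power in $\bar kK$; let $C$ be the constant of Lemma \ref{le:count} for $w$. Choose a power $R$ of $p$ with $R\equiv1\bmod\ell$ and $R\geq\max(6g,Ch(t))$. The second parameter is $\tau=t^R-t$.

Let $O$ be the ring of all $x$ satisfying $\Int(x,t)$. Every non-zero multiple of $\tau$ in $O$ has at least $R$ distinct zeros in $\bar kK$, so it is tall. Let $\Fr(x;T,X)$ be the formula
\[
\exists S:\ \SP(\tau,\tau t;S,ST)\land\SP(\tau,\tau x;S,SX).
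\]
For non-zero $x\in O$, Lemma \ref{le:sync} shows that it implies $(T,X)=(t^Q,x^Q)$ for some $Q\in p^\Z$. It holds for this pair whenever $Q\geq1$ and $Q\equiv1\bmod\ell$. We claim that $x\in k[t]$ if and only if $x=0$ or there are $T,X,X_1,z,z_1$ such that
\begin{gather*}
\Fr(x;T,X),\qquad\Fr(x;\tau+t,X_1),\qquad X-x=z(T-t),\qquad T=z_1X_1,\\
\Int(x,t),\qquad\Int(z,t),\qquad\Int(t,z_1).
\end{gather*}
The three occurrences of $\Int$ can share their two universal variables, so the claim proves the theorem.

If $x\in k[t]$ is non-zero, take $Q\equiv1\bmod\ell$ with $x\in\F_Q[t]$ and $Q>R\deg x$. By \eqref{eq:cong}, the conditions hold with $T=t^Q$, $X=x^Q$ and $X_1=x^R$.

Conversely, suppose they hold. We may assume that $x$ is non-constant. Then $x\in O$, $(T,X)=(t^Q,x^Q)$ and $X_1=x^R$. Every pole of $t$ is a pole of $z_1=t^Q/x^R$, so $Qh(t)>Rh(x)$ and therefore $Q>Ch(x)$. Since $z\in O$, the element $x^Q-x$ vanishes at every zero of $w^Q-w$. By Lemma \ref{le:count}, $x\in\F_Q(w)\cap O=(\F_Q\cap k)[w]$.

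Write $x=x_0^{p^i}$, where $x_0\in(\F_Q\cap k)[w]$ has non-zero derivative. As $\deg x_0<Q$, this derivative is non-zero at some $a\in\F_Q$. At $w=a$ the polynomial $x^Q-x$ has order $p^i$, and $t^Q-t$ has order $p^e$. Their quotient $z$ has no pole there. So $i\geq e$, and $x\in k[t]$.
\end{proof}

\end{document}
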